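\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem*{myclaim}{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\SRP}{\mathrm{SRP}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\uhr}{\upharpoonright}

\title{A Short Proof of the Separation of Friedman Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E35, 03E57}
\keywords{Friedman Property, Martin's Maximum, Strong Reflection Principle}

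\begin{document}

\begin{abstract}
We give a short proof of Jakob's theorem that Friedman's Property at $\omega_2$ can hold for any prescribed number of colors and fail for all larger numbers. The proof applies Martin's Maximum once, in the ground model, and uses no elementary embeddings or semiproper iterations. It works over every model of Martin's Maximum. The same idea gives Jakob's separation of the strong Friedman properties from fragments of the strong reflection principle.
\end{abstract}

\maketitle

Friedman \cite{Friedman} asked whether, given a coloring of a large ordinal with two colors, one color class must contain a closed set of ordertype $\omega_1$. For $\omega_2$ this is independent. Silver observed that it fails after collapsing $\omega_1$ (see \cite{Friedman}), Shelah \cite[Chapter XI]{Shelah} forced it from a Mahlo cardinal, and Foreman, Magidor and Shelah \cite{FMS} derived it from Martin's Maximum ($\MM$). Jakob \cite{Jakob} then showed that the answer can depend on the number of colors, and that the threshold can be placed anywhere.

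Jakob's model is obtained by adding a generic counterexample $f$ to the standard model of $\MM$. To verify that it works, he proves that $\MM$ persists for those posets which keep $f$ a counterexample. This requires reopening the consistency proof of $\MM$: one shows that the tail of the semiproper iteration preserves $f$, lifts a supercompactness embedding to see that stationary set preserving posets are semiproper in the extension, and lifts another one to get the restricted axiom. A further argument shows that the relevant club-shooting poset is covered by this axiom.

In this note we remove all of these steps. We shoot a closed set through a color class of the given coloring and prescribe the values of $f$ along it, following a pattern which is fixed in the ground model and takes two values stationarily often. Applying $\MM$ in the ground model yields $\aleph_1$ many initial segments of a potential $f$. The pattern guarantees that their union, cut off at the right place, is again a condition, and this condition forces what we want.

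The poset adding $f$, its basic properties and the pigeonhole argument which selects the color class are due to Jakob \cite[Sections 3 and 5]{Jakob}; we reprove what we need. The club-shooting poset is a variant of those in \cite{FMS}. The scheme of applying a forcing axiom to a two-step iteration and then finding a lower bound for the first coordinates is known from work of Beaudoin \cite{Beaudoin} and Larson \cite{Larson}, and Cox \cite[Theorem 20]{Cox} has given it a general form. Our contribution is the observation that, with a prescribed pattern, this scheme gives the separation directly from plain $\MM$.

Section 1 contains the definitions and statements. Sections 2 and 3 contain the complete proof of the main theorem. Section 4, which is not needed for that proof, treats the companion theorem on the strong Friedman properties. We do not discuss the results of \cite{Jakob} on Friedman's Property at large cardinals.

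\section{Introduction and Preliminaries}

We write $q\leq p$ if $q$ is the stronger condition, and $\dP\uhr p$ for the part of $\dP$ below $p$. A pair $(q,\dot c)$ belongs to $\dP*\dot\dQ$ if $q\Vdash\dot c\in\dot\dQ$. The set of ordinals below $\kappa$ of cofinality $\omega$ is denoted by $E^\kappa_\omega$. A function $g$ on an ordinal is \emph{regressive} if $g(\alpha)<\alpha$ for all $\alpha>0$ in its domain. \emph{Normal} means strictly increasing and continuous, and we allow any closed subset of $\omega_1$ as the domain. A \emph{closed copy of $\omega_1$} is the image of a normal function on $\omega_1$, or equivalently on a club in $\omega_1$.

\begin{mydef}
For $0<\lambda\leq\omega_2$, $F(\lambda,\omega_2)$ is the statement that every regressive $g\colon\omega_2\to\lambda$ is constant on a closed copy of $\omega_1$.
\end{mydef}

The main theorem, which is the first one stated in \cite[Section 1]{Jakob}, is the following.

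\begin{mainthm}\label{ThmA}
Let $\kappa$ be supercompact and $0<\lambda<\kappa$, where $\lambda$ is finite or infinite. In some forcing extension, $\kappa=\omega_2$, $F(\lambda,\omega_2)$ holds, and $F(\lambda',\omega_2)$ fails for every cardinal $\lambda'$ with $\lambda<\lambda'\leq\omega_2$.
\end{mainthm}

Recall that $\MM$ provides, for every poset preserving stationary subsets of $\omega_1$ and any $\aleph_1$ many of its dense subsets, a filter meeting them all. The proof of Theorem \ref{ThmA} quotes only the following result.

\begin{myfact}[Foreman, Magidor and Shelah \cite{FMS}]\label{FactMM}
If $\kappa$ is supercompact, then some forcing extension satisfies $\MM$ and $\kappa=\omega_2$.
\end{myfact}

For the companion theorem, we identify a partition $(D_i)_{i<\omega_1}$ of $\omega_1$ with the function $d\colon\omega_1\to\omega_1$ that has value $i$ on $D_i$. A \emph{chain} is a continuous $\in$-increasing sequence of countable elementary submodels of some $H(\Theta)$.

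\begin{mydef}
Let $d,e$ be partitions and let $\omega_2\leq\kappa\leq\Theta$ be regular. Below, $\overline A=(A_i)_{i<\omega_1}$ ranges over sequences of stationary subsets of $E^\kappa_\omega$.
\begin{enumerate}
\item $e\leq^*d$ means that $h\circ e$ agrees with $d$ on a club for some $h\colon\omega_1\to\omega_1$.
\item $F^+(d,\kappa)$ says that for every $\overline A$ there is a normal $c\colon\omega_1\to\kappa$ with $c(\alpha)\in A_{d(\alpha)}$ for all $\alpha$.
\item $S(e,\overline A,\Theta)$ is the set of all countable $M\prec(H(\Theta),\in,\kappa)$ such that $\sup(M\cap\kappa)\in A_{e(M\cap\omega_1)}$.
\item $\SRP(e,\kappa,\Theta)$ says that for every $\overline A$ and every club $C\subseteq[H(\Theta)]^\omega$ there is a chain of length $\omega_1$ in $S(e,\overline A,\Theta)\cap C$.
\end{enumerate}
\end{mydef}

The principles in (4) are the fragments of the strong reflection principle studied in \cite{Fuchs} and \cite{Jakob}. Part (2) of the next theorem is proved in \cite[Section 6]{Jakob} for the standard model of $\MM$.

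\begin{mainthm}\label{ThmB}
Let $d$ be a partition of $\omega_1$.
\begin{enumerate}
\item If $e\leq^*d$ and $\omega_2\leq\kappa\leq\Theta$ are regular, then $\SRP(e,\kappa,\Theta)$ implies $F^+(d,\kappa)$.
\item Every model of $\MM$ has a forcing extension in which $F^+(d,\omega_2)$ fails, while $\SRP(e,\omega_2,\Theta)$ holds for all $e\not\leq^*d$ and all regular $\Theta\geq\omega_2$.
\end{enumerate}
\end{mainthm}

\section{Adding a Witness to the Failure of $F$}

In this section and the next, we fix a cardinal $\mu$ with $2\leq\mu\leq\omega_2$ and a function $s\colon\omega_1\to2$ which takes both values on stationary sets.

\begin{mydef}[{\cite[Section 3]{Jakob}}]
$\dP$ is the set of all regressive $p\colon\delta\to\mu$ with $\delta<\omega_2$ which are not constant on any closed copy of $\omega_1$, ordered by end-extension.
\end{mydef}

We will recognize conditions by the following criterion.

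\begin{mylem}\label{Criterion}
Let $\gamma<\omega_2$ and let $q\colon\gamma\to\mu$ be a regressive function whose proper initial segments all lie in $\dP$. Each of the following implies $q\in\dP$:
\begin{enumerate}
\item $\cf(\gamma)\neq\omega_1$.
\item There are a club $C\subseteq\omega_1$, a cofinal normal $c\colon C\to\gamma$ and $j_0\neq j_1$ such that $q(c(\alpha))=j_{s(\alpha)}$ for all $\alpha\in C$.
\end{enumerate}
\end{mylem}

\begin{proof}
Suppose $q$ is constant on a closed copy $x$ of $\omega_1$. Then $q\uhr\sup(x)\notin\dP$, so $x$ is club in $\gamma$ and (1) fails. If (2) held, $s$ would be constant on the club $c^{-1}[x]$, which is impossible.
\end{proof}

By (1), $\dP$ is countably closed, and any $p\in\dP$ can be extended to $p^\frown j$ if $j=0$ or $j<\min(\mu,\dom(p))$.

\begin{mylem}\label{Basic}
$\dP$ adds no $\omega_1$-sequences of ordinals, so it preserves $\omega_1$ and $\omega_2$. If $G\subseteq\dP$ is generic and $f:=\bigcup G$, the following hold in $V[G]$:
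\begin{enumerate}
\item $f\colon\omega_2\to\mu$ witnesses the failure of $F(\mu,\omega_2)$.
\item $E^{\omega_2}_\omega\cap f^{-1}[\{j\}]$ is stationary for every $j<\mu$.
\end{enumerate}
\end{mylem}

\begin{proof}
Let $(U_\xi)_{\xi<\omega_1}$ be open dense sets and let $p_0$ be a condition of length at least $2$. Choose $p_{\xi+1}\leq p_\xi{}^\frown s(\xi)$ in $U_\xi$, taking unions at limits. Then $\bigcup_{\xi<\omega_1}p_\xi$ is a condition by Lemma \ref{Criterion}(2), applied to $c(\xi):=\dom(p_\xi)$, and it lies in every $U_\xi$. So no $\omega_1$-sequences of ordinals are added.

It also follows, by induction on $\beta<\omega_2$, that the conditions of length at least $\beta$ form an open dense set. Hence $\dom(f)=\omega_2$. Every closed copy of $\omega_1$ in $\omega_2$ belongs to $V$ and is contained in the domain of a member of $G$. This gives (1).

For (2), let $p_0$ force that $\dot C\subseteq\omega_2$ is club, where we may assume $j<\dom(p_0)$. Choose $p_{n+1}\leq p_n$ forcing some ordinal in $\dom(p_{n+1})\smallsetminus\dom(p_n)$ into $\dot C$, and let $\delta:=\sup_n\dom(p_n)\in E^{\omega_2}_\omega$. Then $(\bigcup_np_n)^\frown j$ forces $\delta\in\dot C$ and $\dot f(\delta)=j$.
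\end{proof}

\section{Separating Instances of $F$}

For stationary $A_0,A_1\subseteq E^{\omega_2}_\omega$, let $\dQ(A_0,A_1)$ consist of the normal functions $c$, defined on closed bounded subsets of $\omega_1$, such that $c(\alpha)\in A_{s(\alpha)}$ for all $\alpha\in\dom(c)$. The order is end-extension. Any condition can be extended by a single pair $(\alpha,\delta)$ with $\alpha<\omega_1$ and $\delta<\omega_2$ as large as we like. The next lemma is proved by the standard argument from \cite{FMS}.

\begin{mylem}\label{Shoot}
$\dQ:=\dQ(A_0,A_1)$ preserves stationary subsets of $\omega_1$.
\end{mylem}

\begin{proof}
Let $X\subseteq\omega_1$ be stationary and let $c_0$ force that $\dot C\subseteq\omega_1$ is club. We may assume that $s$ has constant value $k$ on $X$. For large $\Theta$, take $N\prec H(\Theta)$ with $\dQ,c_0,\dot C\in N$ and $\delta:=N\cap\omega_2\in A_k$. Club many countable $M\prec N$ contain these three parameters and a fixed countable cofinal subset of $\delta$. Since $\omega_1\subseteq N$, one of them satisfies $\alpha:=M\cap\omega_1\in X$.

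Let $c_0\geq c_1\geq\dots$ be conditions in $M$ meeting every dense set that belongs to $M$. Their domains are cofinal in $\alpha$ and their images are cofinal in $\delta$. As $\delta\in A_{s(\alpha)}$, the function $\bigcup_nc_n\cup\{(\alpha,\delta)\}$ is a condition. It forces that $\dot C$ is unbounded in $\alpha$, and hence that $\alpha\in\dot C\cap X$.
\end{proof}

\begin{mythm}\label{Main}
Assume $\MM$ and let $0<\lambda<\mu$. Then $\dP$ forces that every $g\colon\omega_2\to\lambda$ is constant on a closed copy of $\omega_1$.
\end{mythm}

\begin{proof}
Let $\dot g$ be a name for a function from $\omega_2$ to $\lambda$ and let $p\in\dP$. We find $q\leq p$ which forces $\dot g$ to be constant on a closed copy of $\omega_1$.

Let $G\ni p$ be generic, $f:=\bigcup G$ and $g:=\dot g^G$. Each value of $\dot g$ is decided by an initial segment of $f$, so in $V[G]$ the set
$$K:=\{\delta<\omega_2\;|\;f\uhr\delta\text{ decides }\dot g(\beta)\text{ for all }\beta<\delta\}$$
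is club. By Lemma \ref{Basic}(2) and because $\lambda<\omega_2$, for each $j<\mu$ there is $i<\lambda$ such that
$$A_{i,j}:=\{\delta\in E^{\omega_2}_\omega\cap K\;|\;g(\delta)=i\text{ and }f(\delta)=j\}$$
is stationary. Since $\mu$ is a cardinal above $\lambda$, the same $i$ works for two colors $j_0\neq j_1$. By extending $p$ within $G$, we may assume that $p$ forces $\dot A_{i,j_0}$ and $\dot A_{i,j_1}$ to be stationary.

Now return to $V$. By countable closure and Lemma \ref{Shoot}, the poset
$$\dR:=(\dP\uhr p)*\dot\dQ(\dot A_{i,j_0},\dot A_{i,j_1})$$
preserves stationary subsets of $\omega_1$. As $\dP$ adds no countable sequences of ordinals, for each $\xi<\omega_1$ the conditions $(r,\check c)\in\dR$ with
$$\xi<\max(\dom(c))\quad\text{and}\quad\dom(p)\leq\max(\im(c))<\dom(r)$$
form a dense set. By $\MM$ we can pick pairwise compatible conditions $(r_\xi,\check c_\xi)$, one from each of these sets. The $r_\xi$ are then linearly ordered by end-extension, and so are the $c_\xi$. Thus $c:=\bigcup_\xi c_\xi$ is a normal function on a club $C\subseteq\omega_1$. Put
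$$\gamma:=\sup(\im(c))<\omega_2\quad\text{and}\quad q:=\Bigl(\bigcup_{\xi<\omega_1}r_\xi\Bigr)\uhr\gamma.$$
Then $q$ has domain $\gamma$ and extends $p$, and its proper initial segments are conditions.

\begin{myclaim}
If $\alpha\in C$, then $q(c(\alpha))=j_{s(\alpha)}$, and a proper initial segment of $q$ forces $\dot g(c(\alpha))=i$.
\end{myclaim}

\begin{proof}
We have $\alpha\in\dom(c_\alpha)$ and $c(\alpha)<\delta:=\max(\im(c_\alpha))<\dom(r_\alpha)$. The condition $r_\alpha$ forces $c(\alpha)\in\dot A_{i,j_{s(\alpha)}}$, which gives the first assertion. It also forces $\delta\in\dot K$, so $q\uhr\delta=r_\alpha\uhr\delta$ decides $\dot g(c(\alpha))$. The value must be $i$, because that is the value forced by $r_\alpha$.
\end{proof}

By the first half of the claim and Lemma \ref{Criterion}(2), $q$ is a condition. By the second half, it forces that $\dot g$ is constant on $\im(c)$.
\end{proof}

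\begin{proof}[Proof of Theorem \ref{ThmA}]
By Fact \ref{FactMM}, pass to a model of $\MM$ in which $\kappa=\omega_2$. There let $\mu$ be the least cardinal above $\lambda$, and force with $\dP$. Theorem \ref{Main} gives $F(\lambda,\omega_2)$. By Lemma \ref{Basic}, $\kappa$ remains $\omega_2$ and the generic function refutes $F(\lambda',\omega_2)$ for all $\lambda'\geq\mu$.
\end{proof}

\section{Separating Instances of $F^+$ and $\SRP$}

We begin with the positive half of Theorem \ref{ThmB}. As in \cite{Fuchs} and \cite{Jakob}, the chain gives the desired function on a club, and the remaining values are interpolated by the argument of \cite{Friedman}.

\begin{proof}[Proof of Theorem \ref{ThmB}(1)]
Fix $\overline A$, and call a normal function $u$ \emph{good} if $u(\alpha)\in A_{d(\alpha)}$ throughout its domain. For $\beta<\omega_1$, recursively let $K_\beta$ be the club of all $\gamma<\kappa$ which are limit points of $K_{\beta'}\cap A_{d(\beta')}$ for every $\beta'<\beta$.

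\begin{myclaim}
If $\alpha\leq\beta$ and $\delta<\gamma\in K_\beta\cap A_{d(\beta)}$, there is a good $u\colon[\alpha,\beta]\to(\delta,\gamma]$ with $u(\beta)=\gamma$.
\end{myclaim}

\begin{proof}
We use induction on $\beta$; the case $\alpha=\beta$ is trivial. If $\beta=\beta'+1$, append $\gamma$ to a function obtained from $\beta'$ and some $\gamma'\in K_{\beta'}\cap A_{d(\beta')}\cap(\delta,\gamma)$. If $\beta$ is a limit, choose $\alpha\leq\beta_0<\beta_1<\dots$ cofinal in $\beta$ and $\delta<\gamma_0<\gamma_1<\dots$ cofinal in $\gamma$ with $\gamma_n\in K_{\beta_n}\cap A_{d(\beta_n)}$. Concatenate good functions $[\alpha,\beta_0]\to(\delta,\gamma_0]$ and $[\beta_n+1,\beta_{n+1}]\to(\gamma_n,\gamma_{n+1}]$, and append $\gamma$.
\end{proof}

Let $h\circ e=d$ on the club $C$ and put $B_i:=A_{h(i)}\cap\bigcap_{\beta<\omega_1}K_\beta$. Take a chain $(M_\xi)_{\xi<\omega_1}$ in $S(e,\overline B,\Theta)$ with $\alpha_\xi:=M_\xi\cap\omega_1\in C$ for all $\xi$. The map $\alpha_\xi\mapsto\sup(M_\xi\cap\kappa)$ is good, and its value at $\alpha_\xi$ lies in $K_{\alpha_\xi}$. Applying the claim to $[0,\alpha_0]$ and to each $[\alpha_\xi+1,\alpha_{\xi+1}]$ extends it to a good function on $\omega_1$.
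\end{proof}

A set $S\subseteq[H(\Theta)]^\omega$ is \emph{projective stationary} if $\{M\in S\;|\;M\cap\omega_1\in X\}$ is stationary for every stationary $X\subseteq\omega_1$. The following fact takes the place of Lemma \ref{Shoot}.

\begin{myfact}[Feng and Jech {\cite[Section 1]{FengJech}}; see also {\cite[Fact 2.9]{Fuchs}}]\label{FactFJ}
Let $\Theta\geq\omega_2$ be regular and let $S$ be a projective stationary set of countable elementary submodels of $H(\Theta)$. Let $\dQ_S$ be the poset of chains in $S$ of countable successor length, ordered by end-extension. Then $\dQ_S$ preserves stationary subsets of $\omega_1$ and adds no $\omega$-sequences of ordinals. The generic chain has length $\omega_1$ and its union is $H(\Theta)^V$.
\end{myfact}

The next lemma is \cite[Theorem 6.1]{Jakob}. We prove it with a game of Veli\v{c}kovi\'c \cite{Velickovic} (compare \cite[Section 2]{FengJech}) instead of a partition theorem for trees.

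\begin{mylem}\label{ProjStat}
Every set of the form $S(e,\overline A,\Theta)$ is projective stationary.
\end{mylem}

\begin{proof}
Let $X\subseteq\omega_1$ be stationary and let $C$ be a club of elementary submodels of $(H(\Theta),\in,\kappa)$. Let $\cl$ denote closure under a function $[H(\Theta)]^{<\omega}\to H(\Theta)$, chosen so that all countable closed sets lie in $C$. For $\alpha\in X$, consider the game in which, in round $n<\omega$, I plays $\beta_n<\kappa$ and II answers with $\gamma_n\in(\beta_n,\kappa)$. Player II wins if
\begin{equation}\tag{$*$}
\cl(\alpha\cup\{\gamma_n\;|\;n<\omega\})\cap\omega_1=\alpha.
\end{equation}
This game is closed for II, hence determined. Suppose that I has a winning strategy for each $\alpha\in X$. Since $\kappa>\omega_1$ is regular, one sequence $(\gamma_n)_{n<\omega}$ is a legal play against all of these strategies. But then $(*)$ holds for club many $\alpha$, a contradiction.

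So II has a winning strategy for some $\alpha\in X$. Choose $\delta\in A_{e(\alpha)}$ above $\alpha$ which is closed under this strategy and satisfies $\cl(\delta)\cap\kappa=\delta$. Let I play a sequence cofinal in $\delta$. The resulting set $M:=\cl(\alpha\cup\{\gamma_n\;|\;n<\omega\})$ lies in $C$, and we have $M\cap\omega_1=\alpha$ and $\sup(M\cap\kappa)=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(2)]
Assume $\MM$. Let $\dP_d$ consist of the regressive $p\colon\delta\to\omega_1$ with $\delta<\omega_2$ for which no normal $c\colon\omega_1\to\delta$ satisfies $p\circ c=d$, ordered by end-extension. Two normal functions from clubs in $\omega_1$ which are cofinal in the same ordinal agree on a club. Therefore Lemma \ref{Criterion} holds for $\dP_d$ with (2) replaced by
\begin{itemize}
\item[(2$'$)] There are a club $C\subseteq\omega_1$ and a cofinal normal $c\colon C\to\gamma$ such that $q(c(\alpha))\neq d(\alpha)$ for stationarily many $\alpha\in C$.
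\end{itemize}
If we now take for $s$ a function $\omega_1\to2$ which differs from $d$ everywhere, the proof of Lemma \ref{Basic} applies unchanged. So $\dP_d$ is countably closed and adds no $\omega_1$-sequences of ordinals, and for generic $G$ and $f:=\bigcup G$, the sets $E^{\omega_2}_\omega\cap f^{-1}[\{i\}]$, $i<\omega_1$, are stationary and refute $F^+(d,\omega_2)$.

In $V[G]$, let $e\not\leq^*d$ and suppose that $S:=S(e,\overline A,\Theta)\cap C$ is a counterexample to $\SRP(e,\omega_2,\Theta)$. By shrinking $A_i$, we may assume that $f$ has a constant value $h(i)$ on it. The function $t:=h\circ e$ lies in $V$ and differs from $d$ on a stationary set. The set $S$ is projective stationary by Lemma \ref{ProjStat}, contains no chain of length $\omega_1$, and satisfies
$$f(\sup(M\cap\omega_2))=t(M\cap\omega_1)\quad\text{for all }M\in S.$$
Let $p\in G$ force these statements about a name $\dot S$. By Fact \ref{FactFJ}, the poset $\dR:=(\dP_d\uhr p)*\dot\dQ_{\dot S}$ preserves stationary subsets of $\omega_1$ and adds no countable sequences of elements of $V$.

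Call a sequence $(q_\xi,\alpha_\xi,\tau_\xi)_{\xi<\beta}\in V$ with $\beta\leq\omega_1$ an \emph{attempt} if
\begin{itemize}
\item $(q_\xi)_{\xi<\beta}$ is continuous and strictly descending in $\dP_d\uhr p$, $(\alpha_\xi)_{\xi<\beta}$ is a normal sequence of countable ordinals, and each $\tau_\xi$ is a $\dP_d$-name;
\item whenever $\xi+1<\beta$, we have $q_{\xi+1}(\dom(q_\xi))=t(\alpha_\xi)$, and $q_{\xi+1}$ forces that $(\tau_\zeta)_{\zeta\leq\xi}$ is a chain in $\dot S$.
\end{itemize}

\begin{myclaim}
$\dR$ adds an $\omega_1$-sequence all of whose proper initial segments are attempts.
\end{myclaim}

\begin{proof}
Work in an extension by $\dR$, with generic function $f$. We recursively pick a closed subchain $(M_\xi)_{\xi<\omega_1}$ of the generic chain. Given $M_\xi$, we set $q_\xi:=f\uhr\sup(M_\xi\cap\omega_2^V)$ and $\alpha_\xi:=M_\xi\cap\omega_1$, and let $\tau_\xi$ be a $\dP_d$-name for $M_\xi$. As the generic chain covers $\omega_2^V$, we can start with $M_0$ so large that $q_0\leq p$. At stage $\xi+1$, the countable sequence $(\tau_\zeta)_{\zeta\leq\xi}$ lies in $V$, so a proper initial segment of $f$ forces it to be a chain in $\dot S$. Take $M_{\xi+1}\ni M_\xi$ so large that $q_{\xi+1}$ extends this segment. At limits take unions.
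\end{proof}

Apply $\MM$ in $V$ to the $\aleph_1$ many dense sets which decide the proper initial segments of a name for such a sequence. This gives an attempt of length $\omega_1$. Its union $q:=\bigcup_\xi q_\xi$ is a condition by (2$'$), applied to $c(\alpha_\xi):=\dom(q_\xi)$. But $q\leq p$ forces that $(\tau_\xi)_{\xi<\omega_1}$ is a chain in $\dot S$, contrary to the choice of $p$.
\end{proof}

\end{document}
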